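\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\PP}{\mathrm P}
\newcommand{\EE}{\mathrm E}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\tchi}{\widetilde\chi}
\DeclareMathOperator{\supp}{supp}
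\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Total mass of the PAM on a Galton-Watson tree]{The parabolic Anderson model on a Galton-Watson tree: expansion and fluctuations of the total mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $U(t)$ be the total mass of the parabolic Anderson model with double-exponential potential on a supercritical Galton-Watson tree. Earlier work determines $\log U(t)$ up to an error $o(t)$. We give a variational formula that is almost surely accurate up to $O(t^\varepsilon)$ for every $\varepsilon>0$, and show that $\log U(t)$ stays within $O(\log t\log\log t)$ of a deterministic function. We then identify the fluctuations. They are of order $\log\log t$ and, given the tree, asymptotically Gumbel, shifted by the logarithm of the Seneta-Heyde limit. The offspring law only needs a finite mean, and leaves are allowed. The almost-sure results also cover power laws with infinite mean, for which the expansion changes.
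\end{abstract}

\maketitle

\section{Introduction and main results}

Section~\ref{ss:back} recalls what is known and Section~\ref{ss:model} fixes the setting. The results are stated in Sections~\ref{ss:res1} and~\ref{ss:res2}, and are commented on in Section~\ref{ss:disc}.

\subsection{The PAM and its total mass}\label{ss:back}

The parabolic Anderson model (PAM) is the equation $\partial_tu=\Delta u+\xi u$ with a random potential $\xi$; see \cite{K16} for a survey. Its total mass $U(t)$ is produced by rare islands of high potential. For an i.i.d.\ double-exponential potential on $\mathbb Z^d$, G\"artner and Molchanov \cite{GM98} found the leading terms of $\log U(t)$. Biskup, K\"onig and dos Santos \cite{BKS18}, building on \cite{BK16}, proved a Gumbel limit law for $\log U(t)$ on the scale $t/\log t$.

For a supercritical Galton-Watson tree with bounded degrees and no leaves, den Hollander, K\"onig and dos Santos \cite{HKS21} proved that, almost surely,
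\begin{equation}\label{e:old}
\frac1t\log U(t)=\varrho\log\Big(\frac{\varrho\vartheta t}{\log\log t}\Big)-\varrho-\tchi+o(1),
\end{equation}
with constants defined below. Den Hollander and Wang \cite{HW22} extended \eqref{e:old} to degree distributions whose tails decay faster than double-exponentially. Critical trees with a Pareto potential are treated in \cite{AP23}. The present paper is about the term $o(1)$ in \eqref{e:old}. We compute it up to $O(t^{-1+\varepsilon})$, and we find the limit law of its random part.

\subsection{The PAM on a tree}\label{ss:model}

Let $\cT$ be a Galton-Watson tree with root $\cO$. The number of children of $\cO$ has an arbitrary law on $\N=\{1,2,\dots\}$. Every other vertex has an independent number of children distributed as $N\in\N_0$, hence a degree distributed as $D=N+1$. Put $\mu=\EE[N]$ and $\vartheta=\log\mu$. Given $\cT$, the potential $(\xi(x))_{x\in\cT}$ is i.i.d. We write $\PP$ and $\EE$ for the joint law of $(\cT,\xi)$ and its expectation. The following assumptions are in force throughout. The first is that of \cite{HKS21}.

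\medskip\noindent{\bf Assumption (DE).} $\xi\ge0$, and there is a $\varrho\in(0,\infty)$ such that $\PP(\xi(\cO)>v)=\exp(-\ee^{v/\varrho})$ for all large $v$.

\medskip\noindent{\bf Assumption (O).} Either $1<\mu<\infty$, or $\PP(N>n)\asymp n^{-\alpha}$ for some $\alpha\in(0,1]$.

\medskip
Let $X$, with law $\mathbb P_x$, be the walk from $x$ that jumps along each edge at rate $1$. Its generator is the graph Laplacian $\Delta$. The minimal non-negative solution of the PAM started from $\delta_\cO$, and its total mass, are
\[
u(x,t)=\E_\cO\big[\ee^{\int_0^t\xi(X_s)\dd s};\,X_t=x\big],\qquad U(t)=\sum_{x\in\cT}u(x,t).
\]
We also use the \emph{planted} tree, whose root has $N$ children and one further edge, along which the walk is absorbed. That edge counts towards $\deg\cO$. The total mass on the planted tree is denoted by $V(t)$.

Call a tree \emph{admissible} if it is infinite and its degrees lie in $\supp D$. With $\cE(\phi)=\sum_{\{x,y\}}(\phi(x)-\phi(y))^2$, the sum running over edges, the constant in \eqref{e:old} is
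\begin{equation}\label{e:chi}
\tchi=\inf\Big\{\cE(\phi)-\varrho\sum_{x\in T}\phi(x)^2\log\phi(x)^2\colon\ T\text{ admissible},\ \|\phi\|_{\ell^2(T)}=1\Big\}.
\end{equation}

\subsection{Results: expansion}\label{ss:res1}

For $\gamma>0$, kill the walk at rate
\[
\kappa_\gamma(x)=\max\{\gamma-\xi(x),\,1+\varrho\},
\]
and let $h_\gamma(x,y)$ be the probability that the killed walk from $x$ reaches $y$. Write $|z|=\dist(\cO,z)$. On the planted tree, put
\[
\Psi_\gamma(s)=\lim_{n\to\infty}\frac1n\log\EE\sum_{|z|=n}h_\gamma(\cO,z)^s .
\]
By Lemma~\ref{l:theta} there is a $\gamma_0$ such that, for $\gamma\ge\gamma_0$, $\Psi_\gamma$ has a unique zero $\theta(\gamma)\in(0,1)$. Define
\begin{equation}\label{e:M}
\cI(\gamma)=\ee^{(\gamma+\tchi)/\varrho},\qquad M(t)=\sup_{\gamma\ge\gamma_0}\Big\{t\gamma-\frac{\cI(\gamma)}{\theta(\gamma)}\Big\}.
\end{equation}

\begin{theorem}\label{t:exp}{\bf [Expansion of the total mass]}
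For every $\varepsilon>0$, almost surely on survival of $\cT$,
\[
\frac1t\log U(t)=\frac{M(t)}t+O(t^{-1+\varepsilon}),\qquad t\to\infty .
\]
\end{theorem}

When $\mu<\infty$, the leading terms of $M(t)/t$ are those in \eqref{e:old}; see \eqref{e:Masy}. The corollary lists the next terms, and the leading terms when $\mu=\infty$.

\begin{corollary}\label{c:terms}{\bf [Explicit terms]}
The following hold almost surely on survival.

\smallskip\noindent{\rm(a)} Let $\EE[N^2]<\infty$, and put $\widehat\gamma_t=\varrho\log(\varrho\vartheta t/\log\log t)-\tchi$ and $\nu=\EE[ND]/\mu-\EE[\xi(\cO)]$. Then
\[
\frac1t\log U(t)=\varrho\log\Big(\frac{\varrho\vartheta t}{\log(\widehat\gamma_t+\nu)}\Big)-\varrho-\tchi+o\Big(\frac1{\log t\log\log t}\Big).
\]
{\rm(b)} Let $\PP(N>n)\asymp n^{-\alpha}$. Then
\[
\frac1t\log U(t)=\varrho\log(\varrho t)-\varrho-\tchi+o(1)+
\begin{cases}\varrho\log(1-\alpha),&\alpha<1,\\[2pt] \varrho\log\frac{\log\log\log t}{\log\log t},&\alpha=1.\end{cases}
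\]
\end{corollary}

\subsection{Results: fluctuations}\label{ss:res2}

Let $Z_n$ be the size of generation $n$. For $1<\mu<\infty$, the Seneta-Heyde theorem \cite{H70,LP16} provides constants $c_n$ with $c_{n+1}/c_n\to\mu$ such that $Z_n/c_n$ converges almost surely to a finite limit $W$, which is almost surely positive on survival. We fix such a sequence.

\begin{theorem}\label{t:fluct}{\bf [Fluctuations of the total mass]}
There is a deterministic function $m$, with $m(t)=M(t)+O(t^\varepsilon)$ for every $\varepsilon>0$, such that the following hold.

\smallskip\noindent{\rm(a)} Almost surely on survival, $\log U(t)=m(t)+O(\log t\log\log t)$.

\smallskip\noindent{\rm(b)} If $\mu<\infty$, then for every $y\in\R$, in probability as $t\to\infty$,
\[
\PP\Big(\frac{\vartheta}{\log\log t}\big(\log U(t)-m(t)\big)\le y\ \Big|\ \cT\Big)\longrightarrow\exp(-W\ee^{-y}).
\]
\end{theorem}

In particular, when $\mu<\infty$, no deterministic function approximates $\frac1t\log U(t)$ with an error $o(t^{-1}\log\log t)$.

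\subsection{Discussion}\label{ss:disc}

\noindent$\bullet$ {\bf The formula.} The heuristics behind \eqref{e:M} is as follows. An island with principal eigenvalue $\gamma$ occurs at a given vertex $z$ with probability about $\ee^{-\cI(\gamma)}$, and then contributes about $h_\gamma(\cO,z)\ee^{t\gamma}$ to $U(t)$. About $\ee^{\theta(\gamma)v}$ vertices have $h_\gamma(\cO,z)\ge\ee^{-v}$. So the best island of this kind is reached at a logarithmic cost $\cI(\gamma)/\theta(\gamma)$.

\smallskip\noindent$\bullet$ {\bf The limit law.} Each step towards the island costs a factor of order $1/\log t$. This gives a recursion at the root, which fixes the scale $\log\log t$ and determines the limit law up to a periodic function. An integration by parts in the potential bounds the hazard rate of $\log U(t)$, and the bound is just strong enough to force this function to be constant.

\smallskip\noindent$\bullet$ {\bf Related methods.} Bounding eigenvalues through $\sum_x\ee^{\xi(x)/\varrho}$ goes back to \cite{GM98}, and sorting paths by the best island they visit is taken from \cite{BKS18,HKS21}. We replace the path expansions of those papers by a comparison of Green functions that tolerates large degrees. Fractional moments of Green functions originate in \cite{AM93}. The function $\Psi_\gamma$ is a version of the free energy of Aizenman and Warzel \cite{AW13}, and we use its approximate multiplicativity as they do. Tightness via a recursion is familiar from branching random walks \cite{DH91,BZ09}. Our integration by parts is an infinitesimal form of the shift of the potential used for eigenvalues in \cite{BK16}.

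\subsection{Open questions}

We expect that the order $\log t\log\log t$ in Theorem~\ref{t:fluct}(a) is attained at exceptional times, but we do not prove this. The function $m$ is defined as a quantile, and we do not determine $m-M$ beyond the stated bound. We also leave open whether part (b) holds for almost every tree, and what happens for infinite-mean laws outside Assumption~(O).

\subsection{Outline}

Section~\ref{s:prel} contains preliminaries, and Section~\ref{s:paths} the main estimate for the Feynman-Kac formula. Theorem~\ref{t:exp} and Corollary~\ref{c:terms} are proved in Section~\ref{s:exp}, and Theorem~\ref{t:fluct} in Section~\ref{s:fluct}. Appendix~\ref{s:chi} deals with \eqref{e:chi}.

\section{Preliminaries}\label{s:prel}

We treat killed walks in Section~\ref{ss:killed}, the functions $\theta$ and $M$ in Section~\ref{ss:theta}, islands in Section~\ref{ss:isl}, and the potential landscape in Section~\ref{ss:land}.

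Unless we say otherwise, statements about $U$ apply to both the original and the planted tree. We write $\bar x$ for the parent of $x$, $[x,y]$ for the geodesic between $x$ and $y$, and $\tau$ for hitting times. For $x\neq\cO$, $\cT_x$ is the planted tree formed by $x$ and its descendants, and $V_x$ is its total mass. We put $\eta(x)=\ee^{\xi(x)/\varrho}$, so that $\PP(\eta(x)>v)=\ee^{-v}$ for large $v$. Constants $c,C>0$ may change from line to line, and $t$ is large.

\subsection{Trees and killed walks}\label{ss:killed}

For finite $\Lambda\subset\cT$, let $H_\Lambda$ be $\Delta+\xi$ with zero boundary condition outside $\Lambda$. Let $\lambda_\Lambda$ be its largest eigenvalue, with $\lambda_\emptyset=-\infty$, and put $U_x^\Lambda(s)=(\ee^{sH_\Lambda}1)(x)$. Summing $\phi(y)^2+\phi(\bar y)^2\le3\phi(y)^2+2(\phi(y)-\phi(\bar y))^2$ over the edges gives
\begin{equation}\label{e:deg}
\sum_x\deg(x)\phi(x)^2\le2\cE(\phi)+3\|\phi\|_2^2 .
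\end{equation}

Kill the walk at rates $\kappa(x)\ge1$, and let $h$ and $G$ be its hitting probabilities and its Green function. Then $G$ is symmetric, $\sum_yG(x,y)\le1$, $G(x,y)=h(x,y)G(y,y)$, and $h(x,z)=h(x,y)h(y,z)$ for $y\in[x,z]$. For neighbours $x\sim y$, conditioning on the first step gives
\begin{equation}\label{e:rec}
\frac1{h(x,y)}=\kappa(x)+\deg x-\sum_{y'\sim x,\,y'\ne y}h(y',x).
\end{equation}
The same expression with no neighbour omitted equals $1/G(x,x)$. Inserting first $h\le1$ and then $h\le\frac12$, we get, for $x\sim y$,
\begin{equation}\label{e:step}
h(x,y)\le\frac1{1+\kappa(x)}\le\frac12,\qquad
\frac1{\kappa(x)+\deg x}\le h(x,y)\le G(x,x)\le\frac2{\kappa(x)+\deg x}.
\end{equation}
For $z\in\cT_y$, let $h^y(y,z)$ be the hitting probability in the planted tree $\cT_y$. Since $h(y,z)\le h^y(y,z)+h(y,\bar y)h(y,z)$,
\begin{equation}\label{e:mult}
h(\cO,y)h^y(y,z)\le h(\cO,z)\le2h(\cO,y)h^y(y,z)\le h(\cO,\bar y)h^y(y,z).
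\end{equation}
We write $h_\gamma,G_\gamma$ when $\kappa=\kappa_\gamma$, and $k$ for the Green function when $\kappa\equiv1$. Thus $G_\gamma\le k$ and $k(x,y)\le2^{-\dist(x,y)}$. We often use that $h_\gamma(\cO,y)$ does not depend on $\cT_y$ or on the potential in $\cT_y$.

\subsection{The critical exponent}\label{ss:theta}

\begin{lemma}\label{l:theta}{\bf [Properties of $\theta$]}
For large $\gamma$, $\Psi_\gamma$ has a unique zero $\theta(\gamma)\in(0,1)$. As $\gamma\to\infty$,
\begin{equation}\label{e:thasy}
\theta(\gamma)\sim\frac{\vartheta}{\log\gamma}\ \text{ if }\mu<\infty,\qquad
\theta(\gamma)-(1-\alpha)\sim\frac{\log\log\gamma}{\log\gamma}\ \text{ if }\mu=\infty.
\end{equation}
Moreover, on the planted tree, for large $\gamma$ and all $n$,
\begin{equation}\label{e:crit}
\tfrac12\le\EE\sum_{|z|=n}h_\gamma(\cO,z)^{\theta(\gamma)}\le1,\qquad
\EE\big[D^{1-\theta(\gamma)};\,D>\ee^{\gamma^2}\big]\le\ee^{-\gamma^{3/2}}.
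\end{equation}
\end{lemma}

\begin{proof}
Fix $s\in(0,1]$ and put $A_n=\EE\sum_{|z|=n}h_\gamma(\cO,z)^s$. By \eqref{e:mult}, $A_nA_j\le A_{n+j}\le2A_nA_j$. By Fekete's lemma, $\Psi_\gamma(s)$ exists and $\frac12\ee^{n\Psi_\gamma(s)}\le A_n\le\ee^{n\Psi_\gamma(s)}$. At a zero, this is the first claim in \eqref{e:crit}. By \eqref{e:step}, with $\kappa=\kappa_\gamma(\cO)$,
\begin{equation}\label{e:Phi}
\Phi(s)\le\ee^{\Psi_\gamma(s)}\le2^s\Phi(s),\qquad\Phi(s)=\EE[N(\kappa+D)^{-s}].
\end{equation}
Where it is finite, $\Psi_\gamma$ is convex and strictly decreasing, because $h_\gamma(\cO,z)\le2^{-|z|}$. So it suffices to locate a change of sign. If $\mu<\infty$, then $\Phi(c/\log\gamma)\to\mu\ee^{-c}$ by dominated convergence, and \eqref{e:thasy} follows.

If $\mu=\infty$, take $s=1-\alpha+\delta$ with $\delta=c\log\log\gamma/\log\gamma$. We have $\kappa\in[\gamma/2,\gamma]$ outside an event of probability $\exp(-\ee^{\gamma/2\varrho})$, which is independent of $N$. As $\EE[D^{1-s}]\le C/\delta$, this event is negligible, and
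\[
\Phi(s)\asymp\int_0^\infty(v+\gamma)^{-s}(1+v)^{-\alpha}\,\dd v=\gamma^{-\delta}(\log\gamma)^{1+o(1)}=(\log\gamma)^{1-c+o(1)} .
\]
This gives \eqref{e:thasy}. Finally, the last expectation in \eqref{e:crit} is at most $C\delta^{-1}\ee^{-\delta\gamma^2}$, where now $\delta=\theta(\gamma)$ if $\mu<\infty$, and $\delta=\theta(\gamma)-1+\alpha$ otherwise.
\end{proof}

Put $\theta_t=\theta(\varrho\log t)$ and $\gamma_t=\varrho\log(\varrho t\theta_t)-\tchi$. Note that $\theta_t\ge c/\log\log t$. For $\gamma=\gamma_t+v$,
\begin{equation}\label{e:profile}
\gamma-\frac{\cI(\gamma)}{t\theta(\gamma)}=\gamma_t+v-\varrho\ee^{v/\varrho}\frac{\theta_t}{\theta(\gamma)} .
\end{equation}
By \eqref{e:thasy}, $\theta_t/\theta(\gamma)\to1$ uniformly in $v\in[-2\varrho,\gamma_t]$. For all other $v$, \eqref{e:profile} is at most $\gamma_t-2\varrho$, since $\theta(\gamma)\le 1$. Hence
\begin{equation}\label{e:Masy}
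M(t)/t=\gamma_t-\varrho+o(1),
\end{equation}
and any $\gamma$ that attains $M(t)$ up to $o(t)$ equals $\gamma_t+o(1)$. In particular, $M$ varies by $O(\log t)$ over $[t,t+1]$.

\subsection{Islands}\label{ss:isl}

The next proposition is proved in Appendix~\ref{s:chi}.

\begin{proposition}\label{p:island}{\bf [Probability of an island]}
Fix $\varepsilon>0$, let $\gamma$ be large, and write $\cI=\cI(\gamma)$.

\smallskip\noindent{\rm(a)} For every finite subset $\Lambda$ of a fixed admissible tree, uniformly in the tree,
\[
\PP(\lambda_\Lambda\ge\gamma)\le\exp\{-\cI+\cI^\varepsilon\log(|\Lambda|+2)\}.
\]
{\rm(b)} $\PP\big(\log V(s)\ge\gamma s-\cI^\varepsilon\text{ for all }s\ge0\big)\ge\exp\{-\cI-\cI^\varepsilon\}$.
\end{proposition}

\subsection{The potential landscape}\label{ss:land}

An event holds \emph{with overwhelming probability} (w.o.p.) if, given $\deg\cO$, its complement has probability $O(t^{-j})$ for every $j$. Constants in such statements may depend on $\deg\cO$. Put
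\[
L=t\log^3t,\quad R=\log^7t,\quad K=\ee^{\log^9t},\quad\gamma_*=\gamma_t-2\varrho,\quad b=\varrho\log(t\log^4t)+1 .
\]
Both $\gamma_*$ and $b$ equal $\varrho\log t+O(\log\log t)$. Choose $a\in(0,1)$ with $\EE[N^a]<\infty$, and $\kappa_0\ge6$ with $\EE[N(2/(\kappa_0+D))^{1-a}]\le\frac12$. In place of a ball we use the set
\[
\Omega=\{x\colon w(x)\ge\ee^{-L}\},\qquad w(x)=\prod_{y\in[\cO,x)}\frac2{\kappa_0+\deg y}.
\]
Since $w(x)\le\ee^{-|x|}$ and $\sum_{|x|=n}w(x)\le2^n$, $\Omega$ is a subtree of height at most $L$, and $|\Omega|\le\ee^{2L}$. Define the peaks, the high peaks, and the neighbourhood of the latter by
\begin{gather*}
\cP=\{x\in\Omega\colon\eta(x)>\sqrt t\},\qquad\Pi=\{x\in\Omega\colon\xi(x)>\gamma_*-1-\varrho\}\subset\cP,\\
\cD=\{x\in\Omega\colon k(x,y)>t^{-20}\text{ for some }y\in\Pi\}.
\end{gather*}

\begin{lemma}\label{l:good}{\bf [Regularity of the landscape]}
The following hold w.o.p.
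\begin{itemize}
\item[(i)] $U(s)\le U^\Omega_\cO(s)+1$ for all $s\le t$.
\item[(ii)] $\xi\le b-1$ on $\Omega$.
\item[(iii)] $\sum_{y\in\cP\colon k(x,y)\le\sigma}k(x,y)\le t^2\sigma$ for all $x\in\Omega$ and $\sigma\in\{t^{-20},\ee^{-t^{1/4}}\}$. In particular, $\sum_{y\in\Pi}k(x,y)\le t^{-18}$ for $x\in\Omega\setminus\cD$.
\item[(iv)] Every geodesic in $\Omega$ contains at most $t^{2/3}$ points of $\cP$ and at most $R$ points of $\cD$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{e:step} with $\kappa\equiv\kappa_0$, $\mathbb P_\cO(\tau_x\le t)\le\ee^{\kappa_0t}w(x)$. Therefore
\begin{equation}\label{e:exit}
\EE\,\mathbb P_\cO(\tau_{\cT\setminus\Omega}\le t)\le\ee^{\kappa_0t-aL}\,\EE\sum_xw(x)^{1-a}\le C\ee^{\kappa_0t-aL}.
\end{equation}
Given the tree and the path, the Feynman-Kac weight is non-decreasing in time. By Jensen's inequality its mean at time $t$ is at most $\EE[\ee^{t\xi(\cO)}]\le\ee^{Ct\log t}$. Now apply Markov's inequality.

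For the rest we condition on $\cT$. Item (ii) is a union bound. If $S$ is the sum in (iii), then $\ee^{S/\sigma}$ has mean at most $\exp(2\sigma^{-1}\ee^{-\sqrt t})\le\ee$, because $\ee^v\le1+2v$ on $[0,1]$ and $\sum_yk(x,y)\le1$. So (iii) fails with probability at most $2\ee^{2L+1-t^2}$.

(iv) There are at most $\ee^{4L}$ geodesics, each with at most $t^2$ vertices. A given one contains more than $t^{2/3}$ peaks with probability at most $(t^2\ee^{-\sqrt t})^{t^{2/3}}$. At most $t^{22}$ vertices $y$ have $k(x,y)>t^{-20}$ for some $x$ on the geodesic. Each lies in $\Pi$ with probability at most $\ee^{-ct\theta_t}\le\ee^{-t/\log t}$. So more than $\log^5t$ of them do with probability at most $(t^{22}\ee^{-t/\log t})^{\log^5t}$. Both bounds are smaller than $\ee^{-5L}$. Since $k(x,y)\le2^{-\dist(x,y)}$, each $y\in\Pi$ accounts for at most $C\log t$ points of $\cD$ on the geodesic.
\end{proof}

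By \eqref{e:exit}, the walk almost surely does not explode. As $\xi\ge0$ and absorption occurs at rate at most $1$,
\begin{equation}\label{e:mono}
s\mapsto\ee^sU(s)\text{ is non-decreasing}.
\end{equation}

\section{Path decomposition}\label{s:paths}

Section~\ref{ss:key} states the key proposition and applies it to classes of paths. Its three parts are proved in Sections~\ref{ss:comp}--\ref{ss:frac}.

\subsection{Key proposition}\label{ss:key}

Let $B_z$ be the set of descendants $y$ of $z$, including $z$, such that $\dist(z,y)\le R$ and all degrees on $[z,y]$ are at most $2t^{20}$. Then $|B_z|\le K$. Put $\lambda(z)=\lambda_{B_z\cap\Omega}$. Let $\Gamma=\{\gamma_*+j/t\colon j\in\N\}\cap(-\infty,b]$ and, for $\gamma\in\Gamma$,
\[
\Lambda_\gamma=\{z\in\Omega\colon\lambda(z)\le\gamma-2/t\},\qquad\cZ_\gamma=\{z\in\Omega\colon\lambda(z)>\gamma-3/t\}.
\]
For $\gamma>\lambda_\Lambda$ and $x,y\in\Lambda$, write
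\[
G^\Lambda=(\gamma-H_\Lambda)^{-1},\qquad h^\Lambda(x,y)=\E_x\big[\ee^{\int_0^{\tau_y}(\xi(X_s)-\gamma)\dd s};\,\tau_y<\tau_{\Lambda^{\rm c}}\big].
\]

\begin{proposition}\label{p:key}{\bf [Reduction to the killed walk]}
Fix $\varepsilon>0$. The following hold w.o.p.

\smallskip\noindent{\rm(a)} If $\gamma\in[\gamma_*,b]$, $\Lambda\subset\Omega$ and $\lambda_\Lambda\le\gamma-1/t$, then for all $x,y\in\Lambda$ and $s\ge0$,
\[
h^\Lambda(x,y)\le Kh_\gamma(x,y),\qquad G^\Lambda(x,y)\le KG_\gamma(x,y),\qquad U^\Lambda_x(s)\le K\ee^{\gamma s}.
\]
{\rm(b)} $\lambda_{\Lambda_\gamma}\le\gamma-1/t$ for all $\gamma\in\Gamma$.

\smallskip\noindent{\rm(c)} $\sum_{z\in\cZ_\gamma}h_\gamma(\cO,z)\le\exp\{-\cI(\gamma)/\theta(\gamma)+t^\varepsilon\}$ for all $\gamma\in\Gamma$.
\end{proposition}

For a set $\cA$ of paths, let $U(t;\cA)$ be the contribution to $U(t)$ of the paths in $\cA$ that stay in $\Omega$ up to time $t$. For such a path, let $z^*$ be the first vertex at which $\lambda(\cdot)$ attains its maximum along the path. By Lemma~\ref{l:good}(ii), the path belongs to exactly one of the classes
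\[
\cA_0=\{\lambda(z^*)\le\gamma_*-2/t\},\qquad\cA_\gamma=\{\gamma-3/t<\lambda(z^*)\le\gamma-2/t\},\quad\gamma\in\Gamma.
\]
Paths in $\cA_0$ stay in $\Lambda_{\gamma_*+1/t}$. Paths in $\cA_\gamma$ stay in $\Lambda_\gamma$ and have $z^*\in\cZ_\gamma$. So (a), (b) and the Markov property at $\tau_z$ give
\begin{equation}\label{e:class}
U(t;\cA_0)\le K\ee^{t\gamma_*+1}\le\ee^{M(t)-ct},\qquad U(t;\cA_\gamma,\,z^*=z)\le K^2\ee^{t\gamma}h_\gamma(\cO,z).
\end{equation}

\subsection{Comparison of Green functions}\label{ss:comp}

\begin{proof}[Proof of Proposition~\ref{p:key}(a)]
We work on the event of Lemma~\ref{l:good}. As quadratic forms, $\gamma-H_\Lambda\ge1/t$ and, by \eqref{e:deg}, $\gamma-H_\Lambda\ge\frac12\deg-\frac32-b$. Together these give $\gamma-H_\Lambda\ge t^{-2}\deg$. Hence, for every $\Lambda'\subset\Lambda$ and $x,y\in\Lambda'$,
\begin{equation}\label{e:crude}
G^{\Lambda'}(x,y)\le t,\qquad G^{\Lambda'}(x,x)\le\frac{t^2}{\deg x}\le\frac{t^3}{\kappa_\gamma(x)+\deg x}.
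\end{equation}
For $x\neq y$ we have $h^{\Lambda'}(x,y)=G^{\Lambda'\setminus\{y\}}(x,y')$, where $y'$ is the neighbour of $y$ on $[x,y]$. So also $h^{\Lambda'}\le t$.

Let $x\sim y$ in $\Lambda$ and put $\Lambda'=\Lambda\setminus\{y\}$, so that $h^\Lambda(x,y)=G^{\Lambda'}(x,x)$. By \eqref{e:crude} and \eqref{e:step}, $h^\Lambda(x,y)\le t^3h_\gamma(x,y)$. For $x\notin\cD$ we can do better. Let $G^0$ be the Green function of the walk killed at rate $\kappa_\gamma$ and on leaving $\Lambda'$. Then $G^0\le k$ and $G^0(x,x)\le h_\gamma(x,y)$. Moreover, $0\le\xi-\gamma+\kappa_\gamma\le b1_\Pi$ on $\Omega$, and $G^{\Lambda'}(v,x)=h^{\Lambda'}(v,x)G^{\Lambda'}(x,x)$. The resolvent identity and Lemma~\ref{l:good}(iii) give
\[
h^\Lambda(x,y)\le h_\gamma(x,y)+b\sum_{v\in\Pi\cap\Lambda'}k(x,v)G^{\Lambda'}(v,x)\le h_\gamma(x,y)+bt^{-17}h^\Lambda(x,y).
\]
Now let $x,y\in\Lambda$ be arbitrary. If $[x,y]\not\subset\Lambda$, then $h^\Lambda(x,y)=0$. Otherwise we multiply along $[x,y]$ and use Lemma~\ref{l:good}(iv), to get $h^\Lambda(x,y)\le2t^{3R}h_\gamma(x,y)$. With \eqref{e:crude} and \eqref{e:step}, this yields $G^\Lambda(x,y)\le2t^{3R+3}G_\gamma(x,y)$. Finally, $\partial_sU^\Lambda_x\le bU^\Lambda_x$, and so
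\[
\ee^{-\gamma s}U_x^\Lambda(s)\le1+b\int_0^\infty\ee^{-\gamma v}U^\Lambda_x(v)\,\dd v=1+b\sum_yG^\Lambda(x,y)\le1+2bt^{3R+3}\le K.\qedhere
\]
\end{proof}

\subsection{Localisation of eigenvalues}\label{ss:loc}

\begin{proof}[Proof of Proposition~\ref{p:key}(b)]
We again work on the event of Lemma~\ref{l:good}. Write $\Lambda=\Lambda_\gamma$ and $\lambda=\lambda_\Lambda$. We may assume $\lambda\ge\gamma_*$. Let $\phi\ge0$ be a normalised eigenfunction for $\lambda$, extended by zero. Then $(1-\Delta)\phi\le b1_\Pi\phi$ on $\Omega$. Hence $\phi\le b\,k_\Omega(1_\Pi\phi)$, where $k_\Omega\le k$ is the inverse of $1-\Delta$ with zero boundary condition outside $\Omega$. By Cauchy-Schwarz and Lemma~\ref{l:good}(iii),
\[
\phi(x)^2\le b^2t^{-18}\sum_yk_\Omega(x,y)\phi(y)^2,\qquad x\in\Omega\setminus\cD .
\]
The function $f(x)=(L+2-|x|)1_\Omega(x)$ satisfies $(1-\Delta)f\ge\deg$ on $\Omega$. Thus $\sum_xk_\Omega(y,x)\deg x\le L+2$ for all $y$, and
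\[
\sum_{x\notin\cD}\deg(x)\phi(x)^2\le t^{-16}.
\]
Put $\psi=\phi1_\cD$ and $\psi'=\phi-\psi$. Since $(\lambda-H_\Lambda)\phi=0$,
\[
\langle\psi,(\lambda-H_\Lambda)\psi\rangle=\langle\psi',(\lambda-H_\Lambda)\psi'\rangle\le\sum_x(b+2\deg x)\psi'(x)^2\le(b+2)t^{-16}.
\]
As $\|\psi\|_2^2\ge\frac12$, some connected component $\cC$ of $\Lambda\cap\cD$ has $\lambda_\cC\ge\lambda-1/t$. Points $x\in\cD$ have degree at most $2t^{20}$, because $k(x,y)\le k(x,x)\le2/\deg x$. By Lemma~\ref{l:good}(iv), it follows that $\cC\subset B_z\cap\Omega$, where $z$ is the vertex of $\cC$ closest to $\cO$. Hence $\lambda\le\lambda(z)+1/t\le\gamma-1/t$.
\end{proof}

\subsection{Fractional moments}\label{ss:frac}

\begin{proof}[Proof of Proposition~\ref{p:key}(c)]
The probability that $\cO$ lies in some $\cZ_\gamma$ is at most $K\ee^{-t/\log t}$, so we may ignore the root. For $z\ne\cO$ we have $\lambda(z)\le\lambda_{B_z}$, and $\lambda_{B_z}$ depends only on $\cT_z$ and its potential. We can complete $\cT_z$ to an admissible tree by attaching a tree of constant degree above $z$. So Proposition~\ref{p:island}(a) applies. Since $\cI(\gamma)\le Ct\log^4t$ and $\cI(\gamma-3/t)\ge\cI(\gamma)-C\log^4t$, it gives
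\[
\PP(\lambda_{B_z}>\gamma-3/t\mid\cT)\le\exp\{-\cI(\gamma)+t^{\varepsilon/2}\}.
\]
Write $\theta=\theta(\gamma)$. By subadditivity of $v\mapsto v^\theta$, independence, \eqref{e:mult} and \eqref{e:crit},
\[
\EE\Big[\Big(\sum_{z\in\cZ_\gamma\setminus\{\cO\}}h_\gamma(\cO,z)\Big)^\theta\ \Big|\ \deg\cO\Big]\le L\deg(\cO)\exp\{-\cI(\gamma)+t^{\varepsilon/2}\}.
\]
Since $\theta\ge c/\log\log t$, the claim follows from Markov's inequality and a union bound over $\Gamma$.
\end{proof}

\section{Proof of Theorem~\ref{t:exp}}\label{s:exp}

\subsection{Lower bound}

We first obtain the bound with a probability that is not too small, and then amplify it.

\begin{lemma}\label{l:second}{\bf [Reaching an island]}
For $\varepsilon\in(0,\frac14)$ and large $t\in\N$, $\PP(\log V(t)\ge M(t)-t^{2\varepsilon})\ge\ee^{-\log^3t}$.
\end{lemma}

\begin{proof}
Pick $\gamma$ attaining $M(t)$ up to $1$, so that $\gamma=\gamma_t+o(1)$. Write $\cI,\theta,h$ for $\cI(\gamma),\theta(\gamma),h_\gamma$. Call $z$ \emph{marked} if $\log V_z(s)\ge\gamma s-\cI^\varepsilon$ for all $s\ge0$. By Proposition~\ref{p:island}(b), this has probability $p\ge p_0=\exp(-\cI-\cI^\varepsilon)$. Put
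\[
\beta=p_0^{1/\theta}=\ee^{-(\varrho+o(1))t},\qquad d=\ee^{\gamma^2},\qquad n=t^2.
\]
Call $z$ \emph{accessible} if $h(\cO,z)\ge\beta/2d$ and all degrees on $[\cO,z)$ are at most $d$. This does not depend on $\cT_z$ or its potential.

On the geodesic to a vertex of generation $n$, stop at the first $z\neq\cO$ with $h(\cO,z)<\beta$ or $\deg\bar z>d$. There is one, since $2^{-n}<\beta$. Let $\mathcal S$ be the set of all vertices in generations $1,\dots,n$ that are first on their ancestral line with this property. Whether $z\in\mathcal S$ is decided outside $\cT_z$. So \eqref{e:mult} and \eqref{e:crit} give $\frac12\le2\,\EE\sum_{z\in\mathcal S}h(\cO,z)^\theta$. By \eqref{e:step} and \eqref{e:crit}, the terms with $\deg\bar z>d$ contribute at most $2n\ee^{-\gamma^{3/2}}=o(1)$ to this expectation. The other $z\in\mathcal S$ are accessible by \eqref{e:step}, and have $h(\cO,z)^\theta<p_0$. Hence there is a generation $j\in\{1,\dots,n\}$ whose number $\Xi$ of accessible marked vertices satisfies
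\[
\EE[\Xi]\ge\frac{p}{5np_0}.
\]
Let $z\ne z'$ be accessible in generation $j$, with last common ancestor $y$, and let $x,x'$ be the children of $y$ leading to them. By \eqref{e:mult}, $1\le(2d/p_0)\,h(\cO,y)^\theta h^x(x,z)^\theta$, and likewise for $z'$. There are at most $d^2$ pairs $x,x'$ for each $y$. By independence and \eqref{e:crit},
\[
\EE[\Xi(\Xi-1)]\le d^2\Big(\frac{2dp}{p_0}\Big)^2\,\EE\sum_{|y|<n}h(\cO,y)^{2\theta}\le4nd^4\Big(\frac p{p_0}\Big)^2 .
\]
Thus $\PP(\Xi>0)\ge\EE[\Xi]^2/\EE[\Xi^2]\ge(5n+100n^3d^4)^{-1}\ge\ee^{-\log^3t}$.

Let $z$ be accessible and marked. Since $\xi-\gamma\ge-\kappa_\gamma$ and $\kappa_\gamma\ge1+\varrho$,
\[
V(t)\ge\ee^{\gamma t-\cI^\varepsilon}\,\E_\cO\big[\ee^{-\int_0^{\tau_z}\kappa_\gamma(X_s)\dd s};\,\tau_z\le t\big]\ge\ee^{\gamma t-\cI^\varepsilon}\Big(\frac\beta{2d}-\ee^{-(1+\varrho)t}\Big)\ge\ee^{M(t)-t^{2\varepsilon}}.\qedhere
\]
\end{proof}

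\begin{lemma}\label{l:boost}{\bf [Amplification]}
There is a constant $C_0$ with the following property. Let $a_n\in\R$ and $j_n\ge\log n$ be deterministic, and let $\cJ$ be the set of $n\in\N$ with $\PP(\log V(n)\ge a_n)\ge\ee^{-j_n}$. Then, almost surely on survival, $\log U(n+1)\ge a_n-C_0j_n\log j_n$ for all large $n\in\cJ$.
\end{lemma}

\begin{proof}
Choose $d_0$ with $\EE[N;\,D\le d_0]>1$. For $x\ne\cO$, let $S_j(x)$ be the set of $y\in\cT_x$ with $\dist(x,y)=j$ and all degrees on $[x,y)$ at most $d_0$. Then $(|S_j(x)|)_j$ is a supercritical branching process. So there is a $c>0$ such that, with positive probability, $|S_j(x)|\ge\ee^{cj}$ for all large $j$. On survival $Z_n\to\infty$, and hence almost surely some $x$ has this property.

Fix a label $x$ and take $j=\lceil2j_n/c\rceil$. Given $S_j(x)$, the $V_y$ with $y\in S_j(x)$ are independent copies of $V$. For $n\in\cJ$, the probability that $|S_j(x)|\ge\ee^{cj}$ while all these $y$ have $\log V_y(n)<a_n$ is at most $\exp(-\ee^{j_n})\le\ee^{-n}$. By the Borel-Cantelli lemma, applied to each of the countably many labels, a vertex $y\in S_j(x)$ with $\log V_y(n)\ge a_n$ exists for the above $x$ and all large $n\in\cJ$. The walk hits $y$ by time $1$ with probability at least $\ee^{-d}/|y|!$, where $d$ is the largest degree on $[\cO,y)$. This $d$ is bounded in $n$. The claim follows from the Markov property and \eqref{e:mono}.
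\end{proof}

\begin{proof}[Proof of the lower bound]
Apply Lemma~\ref{l:boost} with $a_n=M(n)-n^{2\varepsilon}$ and $j_n=\log^3n$. By Lemma~\ref{l:second}, $\cJ$ contains all large $n$. Real times are covered by \eqref{e:mono} and the remark after \eqref{e:Masy}.
\end{proof}

\subsection{Upper bound}

We also bound the mass at the root, which is needed in Section~\ref{s:fluct}.

\begin{lemma}\label{l:upper}{\bf [Upper bounds]}
There is a $c>0$ such that, for every $\varepsilon>0$, almost surely for large $t$,
\[
\log U(t)\le M(t)+t^\varepsilon,\qquad\log u(\cO,t)\le M(t)-ct .
\]
\end{lemma}

\begin{proof}
Sum \eqref{e:class} over $z\in\cZ_\gamma$ and $\gamma\in\Gamma$. By Proposition~\ref{p:key}(c) and Lemma~\ref{l:good}(i), w.o.p.\ $\log U(t)\le M(t)+2t^\varepsilon$.

A path in $\cA_\gamma$ that ends at $\cO$ must return there from $z^*$. With $\Lambda=\Lambda_\gamma$, we have $\ee^{sH_\Lambda}(\cO,\cO)\le\ee^{s\gamma}$. Also $h_\gamma(z,\cO)=G_\gamma(\cO,z)/G_\gamma(\cO,\cO)\le(b+\deg\cO)h_\gamma(\cO,z)$. So these paths contribute at most
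\[
\ee^{t\gamma}\sum_{z\in\cZ_\gamma\cap\Lambda}h^\Lambda(\cO,z)h^\Lambda(z,\cO)\le\exp\Big\{t\gamma-\frac{2\cI(\gamma)}{\theta(\gamma)}+3t^\varepsilon\Big\}.
\]
Since $\cI(\gamma)/\theta(\gamma)\ge ct$ on $\Gamma$, the second bound holds w.o.p.\ as well. Apply the Borel-Cantelli lemma along integer $t$. To pass to real $t$, use \eqref{e:mono} and $u(\cO,t)\le\ee^{\deg\cO}u(\cO,\lceil t\rceil)$, and rename $\varepsilon$.
\end{proof}

This completes the proof of Theorem~\ref{t:exp}.

\subsection{Proof of Corollary~\ref{c:terms}}

Part (b) follows from \eqref{e:thasy} and \eqref{e:Masy}. For (a) we sharpen \eqref{e:Phi}. Write $\kappa=\kappa_\gamma$ and $s=\theta(\gamma)$. For $x\in[\cO,z)$, let $x'$ be the next vertex on $[\cO,z]$. We use \eqref{e:rec} and \eqref{e:step}, the bound $(1-v)^{-1}\le\ee^{2v}$ on $[0,\frac12]$, and $2(\kappa(x)\kappa(\bar x))^{-1}\le\kappa(x)^{-2}+\kappa(\bar x)^{-2}$. They give
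\[
h_\gamma(\cO,z)\le\prod_{x\in[\cO,z)}\frac{\ee^{\zeta_x}}{\kappa(x)+\deg x},\qquad
\zeta_x=\frac2{\kappa(x)^2}+\min\Big\{1,\sum_{y\colon\bar y=x,\,y\ne x'}\frac2{\kappa(x)\kappa(y)}\Big\}\le3 .
\]
Different factors involve disjoint sets of random variables. Hence
\[
\Phi(s)\le1\le\Phi(s)+Cs\,\EE[N^2]\,\EE[\kappa(\cO)^{-2}]=\Phi(s)+O(s\gamma^{-2}).
\]
As $\gamma\to\infty$, $\frac\gamma s\big(1-(\frac{\kappa(\cO)+D}\gamma)^{-s}\big)$ converges to $D-\xi(\cO)$, and its modulus is at most $C(D+\xi(\cO)^3)$. By dominated convergence, $\Phi(s)=\mu\gamma^{-s}(1-s(\nu+o(1))/\gamma)$. Therefore
\[
\vartheta/\theta(\gamma)=\log(\gamma+\nu+o(1)).
\]
The supremum in \eqref{e:M} may be restricted to $|\gamma-\widehat\gamma_t|\le\delta_t$, where $\delta_t\to0$ slowly enough. There $\vartheta/\theta(\gamma)=\log(\widehat\gamma_t+\nu+o(1))$. For a constant $\theta$, the maximum of $\gamma-\cI(\gamma)/t\theta$ is $\varrho\log(\varrho t\theta)-\varrho-\tchi$, attained at $\varrho\log(\varrho t\theta)-\tchi$. This proves (a). \qed

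\section{Proof of Theorem~\ref{t:fluct}}\label{s:fluct}

Let $\pi_0$ be the extinction probability of the planted tree. If $\mu<\infty$, put $s_0=\EE[\ee^{-W}]$, computed on the planted tree. Otherwise put $s_0=(1+\pi_0)/2$. In both cases $\pi_0<s_0<1$. Choose $m(t)$ with
\begin{equation}\label{e:m}
\PP(\log V(t)<m(t))\le s_0\le\PP(\log V(t)\le m(t)).
\end{equation}
On extinction, $\log V(t)\le Ct$ with a random $C$. So Theorem~\ref{t:exp} gives $m(t)=M(t)+O(t^\varepsilon)$.

In Section~\ref{ss:recu} we derive a recursion and prove part (a). Sections~\ref{ss:typ} and~\ref{ss:haz} bound the hazard rate, and Section~\ref{ss:lim} proves part (b).

\subsection{Recursion at the root}\label{ss:recu}

\begin{lemma}\label{l:growth}{\bf [Growth rate]}
Almost surely on survival, for large $t$ and all $s\in[0,\sqrt t]$,
\[
\tfrac12\ee^{-2\varrho s\log t}\le\frac{U(t-s)}{U(t)}\le2\ee^{-\frac34\varrho s\log t}.
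\]
\end{lemma}

\begin{proof}
We use Lemma~\ref{l:good} and Proposition~\ref{p:key} at time $\lceil t\rceil$. The first bound follows from $U(t)\le\ee^{bs}U(t-s)+1$.

For the second, put $\beta=\frac34\varrho\log t$ and $\cY=\{z\colon\xi(z)-\deg z\ge\beta\}$. Let $\widetilde U(v)$ be the contribution to $U(v)$ of the paths that hit $\cY$ by time $v$. A walk at $z\in\cY$ that waits there for a time $s$ gains a factor at least $\ee^{\beta s}$. So the total mass started from $z$, multiplied by $\ee^{-\beta v}$, is non-decreasing in the time $v$. By the Markov property at $\tau_\cY$, so is $\ee^{-\beta v}\widetilde U(v)$.

On $\Lambda=\Omega\setminus\cY$ we have $\xi\le\frac12(\beta+\deg+b)$. By \eqref{e:deg}, $\lambda_\Lambda\le\frac12(\beta+b+3)\le\gamma_*-1$. Proposition~\ref{p:key}(a) now gives $U(v)-\widetilde U(v)\le1+K\ee^{\gamma_*t}$ for $v\le t$. By Theorem~\ref{t:exp} and \eqref{e:Masy}, this is at most $\frac12U(v)$ for $v\in[t-\sqrt t,t]$. Hence $U(t-s)\le2\widetilde U(t-s)\le2\ee^{-\beta s}U(t)$.
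\end{proof}

\begin{proposition}\label{p:rec}{\bf [Recursion]}
For every $n\in\N$, almost surely on survival,
\[
\log U(t)=\max_{|x|=n}\log V_x(t)-n\log\log t+O(1).
\]
\end{proposition}

\begin{proof}
Constants in this proof may be random. For large $t$ the maximum is attained at an $x$ with $\cT_x$ infinite. By induction it therefore suffices to take $n=1$. Decomposing at the last exit from $\cO$, we get
\[
U(t)=u(\cO,t)+\sum_{|x|=1}\int_0^tu(\cO,s)V_x(t-s)\,\dd s .
\]
We first discard terms that are $o(U(t))$. By Lemma~\ref{l:upper} and Theorem~\ref{t:exp}, these include $u(\cO,t)$ and the integrals over $s\ge t-\sqrt t$.

Let $\sqrt t\le v\le v'$ with $v+v'=t$. Inserting a near-maximiser for $M(v')$ into \eqref{e:M} gives $M(t)\ge M(v')+v(\gamma_{v'}+o(1))$. Since $M(v)/v$ is non-decreasing, $M(v)\le v(\gamma_{v'}-\varrho+o(1))$. Hence $M(v)+M(v')\le M(t)-\frac12\varrho\sqrt t$. By Lemma~\ref{l:upper}, the integrals over $[\sqrt t,t-\sqrt t]$ are also $o(U(t))$.

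For $s\le\sqrt t$ we have $\ee^{-s\deg\cO}\le u(\cO,s)\le C\ee^{\frac23\varrho s\log t}$, by Lemma~\ref{l:upper} and \eqref{e:mono}. If $\cT_x$ is finite, the integral over $[0,\sqrt t]$ is at most $\ee^{Ct}=o(U(t))$. If $\cT_x$ is infinite, Lemma~\ref{l:growth} shows that it lies between $cV_x(t)/\log t$ and $CV_x(t)/\log t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:fluct}(a)]
By Proposition~\ref{p:rec}, it suffices to treat $V$. Put $j_n=2\log n$. Lemma~\ref{l:boost} with $a_n=m(n)$ gives $\log V(n+1)\ge m(n)-C_0j_n\log j_n$ for large $n$, almost surely on survival.

Next take $a_n=m(n+1)+C_0j_n\log j_n+1$. If $\cJ$ were infinite, Lemma~\ref{l:boost} would give
\[
\liminf_{n\in\cJ}\PP(\log V(n+1)>m(n+1))\ge1-\pi_0>1-s_0,
\]
contrary to \eqref{e:m}. So $\PP(\log V(n)\ge a_n)\le n^{-2}$ for large $n$, and almost surely $\log V(n)<a_n$ eventually.

With Lemma~\ref{l:growth} we conclude that $|\log V(t)-m(\lfloor t\rfloor)|\le C\log t\log\log t$ eventually, almost surely on survival, with a deterministic $C$. Since $\pi_0<s_0<1$, \eqref{e:m} then gives the same bound for $|m(t)-m(\lfloor t\rfloor)|$.
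\end{proof}

From now on $\mu<\infty$, so that $\theta_t\sim\vartheta/\log\log t$.

\subsection{Typical paths}\label{ss:typ}

Let $\ell_x$ be the time the walk spends at $x$ during $[0,t]$, and put
\[
S_1=\sum_{x\in\cP\colon\ell_x\ge1}\ell_x,\qquad S_2=\sum_{x\in\cP\colon\ell_x\ge1}\eta(x).
\]

\begin{lemma}\label{l:typ}{\bf [Peaks used by the path]}
For $\delta\in(0,1)$, w.o.p.,
\[
U\big(t;\ S_1<(1-\delta)t\ \text{ or }\ S_2>(1+\delta)\varrho\theta_tt\big)\le\exp\{M(t)-\tfrac12t^{1/4}\}.
\]
\end{lemma}

\begin{proof}
We use Proposition~\ref{p:key} with $\varepsilon=\frac1{10}$. Put $r=(1+\frac\delta4)\varrho t/\log\log t$ and $\sigma=\ee^{-t^{1/4}}$.

\emph{Step 1: paths with $|z^*|>r$.} By \eqref{e:class}, Proposition~\ref{p:key}(c) and \eqref{e:profile}, the class $\cA_0$ and the classes $\cA_\gamma$ with $\gamma>\gamma_t+\delta\varrho/8$ contribute at most $\ee^{M(t)-ct}$. For $\gamma\in\Gamma$ we have $\kappa_\gamma\ge\frac\varrho3\log t$ on $\Omega\setminus\cP$. By Markov's inequality, w.o.p.\ $Z_n\le\mu^n\ee^{\sqrt t}$ for all $n\le L$. So \eqref{e:step} and Lemma~\ref{l:good}(iv) give
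\[
\sum_{z\in\Omega,\,|z|>r}h_\gamma(\cO,z)\le\sum_{n>r}\mu^n\ee^{\sqrt t}\big(\tfrac\varrho3\log t\big)^{t^{2/3}-n}=\ee^{-(1+\delta/4+o(1))\varrho t}.
\]
By \eqref{e:class} and \eqref{e:Masy}, the remaining paths with $|z^*|>r$ also contribute at most $\ee^{M(t)-ct}$.

\emph{Step 2: distant peaks.} Let $\cN(z)$ be the set of $y$ with $k(x,y)>\sigma$ for some $x\in[\cO,z]$. Fix $\gamma\in\Gamma$ and $y,z\in\Lambda_\gamma$, with last common ancestor $x$. Split $\ell_y$ into its parts after and before $\tau_z$. The Markov property and Proposition~\ref{p:key}(a) give
\begin{align*}
\E_\cO\big[\ee^{\int_0^t(\xi(X_s)-\gamma)\dd s}\,\ell_y;\ \tau_z\le t<\tau_{\Lambda_\gamma^{\rm c}}\big]
&\le K^3\big(h_\gamma(\cO,z)G_\gamma(z,y)+G_\gamma(\cO,y)h_\gamma(y,z)\big)\\
&\le2K^3h_\gamma(\cO,z)\,k(x,y),
\end{align*}
where in the last step we factorised at $x$. By Lemma~\ref{l:good}(iii), the sum of $k(x,y)$ over $y\in\cP\setminus\cN(z)$ is at most $(L+1)t^2\sigma$. Now sum over $z\in\cZ_\gamma$ and $\gamma\in\Gamma$, using Proposition~\ref{p:key}(c). The paths outside $\cA_0$ that spend a time at least $1$ in $\cP\setminus\cN(z^*)$ contribute at most $\exp\{M(t)-\frac23t^{1/4}\}$.

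\emph{Step 3: nearby peaks.} For $|z|\le r$, the set $\cN(z)$ depends only on $\cT$ and has at most $t/\sigma$ elements. Put $\Sigma(z)=\sum_{y\in\cP\cap\cN(z)}\eta(y)$. Then
\[
\EE\big[\ee^{(1-\delta/4)\Sigma(z)}\mid\cT\big]\le\big(1+4\delta^{-1}\ee^{-\delta\sqrt t/4}\big)^{t/\sigma}\le2 .
\]
The mean number of such $z$ is at most $C\mu^r=\exp\{(1+\frac\delta4+o(1))\varrho\theta_tt\}$. Since $(1-\frac\delta4)(1+\delta)>1+\frac\delta4$, w.o.p.\ $\Sigma(z)\le(1+\delta)\varrho\theta_tt$ for all of them.

Consider a path not discarded in Steps 1 and 2. It has $S_2\le\Sigma(z^*)\le(1+\delta)\varrho\theta_tt$. Moreover $|\cP\cap\cN(z^*)|\le\sqrt t$, so the time it spends in $\cP$ is at most $S_1+\sqrt t+1$. If $S_1<(1-\delta)t$, it spends a time at least $\delta t/2$ outside $\cP$. Then
\[
\int_0^t\xi(X_s)\,\dd s\le tb-\tfrac12\delta t\big(b-\tfrac\varrho2\log t\big)\le M(t)-t.\qedhere
\]
\end{proof}

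\subsection{The hazard rate}\label{ss:haz}

On the planted tree, put
\[
Y_t=\theta_t(\log V(t)-m(t)),\qquad p_t(y)=\PP(Y_t>y\mid\cT).
\]

\begin{proposition}\label{p:haz}{\bf [Bound on the hazard rate]}
For all $y\in\R$ and $v>0$,
\[
\lim_{t\to\infty}\EE\big[\big(\ee^{-v}p_t(y)-p_t(y+v)\big)_+\big]=0 .
\]
\end{proposition}

\begin{proof}
Fix $\delta\in(0,\frac14)$, and write $\EE_\cT$ for expectation given $\cT$. Put $f=\log U^\Omega_\cO(t)$, a smooth function of finitely many values of $\xi$. Let $Q(\cdot)=\ee^{-f}U(t;\cdot)$ be the corresponding probability measure on paths. Put $Q_x=Q(\ell_x\ge1)$ and $\partial_x=\partial/\partial\xi(x)$. Then
\[
\partial_xf=Q[\ell_x],\qquad\partial_xQ_x=Q[\ell_x;\,\ell_x\ge1]-Q_x\,Q[\ell_x]\ge0,
\]
the latter being the covariance of two non-decreasing functions of $\ell_x$.

Let $\omega$ be smooth and non-decreasing, equal to $0$ on $(-\infty,-2\delta]$ and to $1$ on $[-\delta,\infty)$. For $s\in[y,y+v+2\delta]$, put $g(f)=\omega(\theta_t(f-m(t))-s)$. The above gives
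\begin{equation}\label{e:der}
\partial_x\big(g(f)Q_x\big)\ge\min\{g(f),g'(f)\}\,Q[\ell_x;\,\ell_x\ge1].
\end{equation}
On $\{\eta(x)>\sqrt t\}$, $\xi(x)$ has a density whose logarithmic derivative is $(1-\eta(x))/\varrho$. We integrate by parts in $\xi(x)$ over this half-line. The boundary term is non-positive, so
\[
\EE_\cT\big[\partial_x(g(f)Q_x);\,x\in\cP\big]\le\varrho^{-1}\EE_\cT\big[g(f)Q_x\,\eta(x);\,x\in\cP\big].
\]
Summing over $x\in\Omega$ and using \eqref{e:der}, we obtain
\begin{equation}\label{e:ibp}
\EE_\cT\big[\min\{g(f),g'(f)\}\,Q[S_1]\big]\le\varrho^{-1}\EE_\cT\big[g(f)\,Q[S_2]\big].
\end{equation}

We have $S_2\le t\max_\Omega\eta$. If $g(f)>0$, then $f\ge M(t)-t^{1/5}$. In that case, on the events of Lemmas~\ref{l:good} and~\ref{l:typ},
\[
Q[S_1]\ge(1-2\delta)t,\qquad Q[S_2]\le(1+2\delta)\varrho\theta_tt .
\]
Since $|\Omega|\le\ee^{2L}$, we have $\EE_\cT[\max_\Omega\eta^2]\le t^3$. By Cauchy-Schwarz, the complement of these events changes the resulting bounds on both sides of \eqref{e:ibp} by $o(1)$ in probability. Finally, $(\omega')^2\le C\omega$, because $\omega\ge0$ and $\omega''$ is bounded. Hence $\min\{g,g'\}\ge g'-C\theta_t^2$.

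Put $\varphi(s)=\EE_\cT[g(f)]$, so that $\EE_\cT[g'(f)]=-\theta_t\varphi'(s)$. Dividing \eqref{e:ibp} by $\theta_tt$ gives
\[
-\varphi'(s)\le\frac{1+2\delta}{1-2\delta}\,\varphi(s)+o(1),
\]
where $o(1)$ tends to zero in probability, uniformly in $s$. Integrating, we get
\[
\varphi(y+v+2\delta)\ge\exp\Big\{-\frac{1+2\delta}{1-2\delta}(v+2\delta)\Big\}\varphi(y)-o(1).
\]
Since $f\le\log V(t)$, the left-hand side is at most $p_t(y+v)$. By Lemma~\ref{l:good}(i), $\varphi(y)\ge p_t(y)-o(1)$. Use bounded convergence and let $\delta\downarrow0$.
\end{proof}

\subsection{Identification of the limit}\label{ss:lim}

\begin{proof}[Proof of Theorem~\ref{t:fluct}(b)]
\emph{Step 1: the planted tree, averaged over $\cT$.} Take times tending to infinity along which $Y_t$ converges in law in $[-\infty,\infty]$. Let $F$ be the distribution function of the limit, and $\bar F=1-F$. Let $\mathfrak f$ be the generating function of $N$. On extinction $Y_t\to-\infty$. Proposition~\ref{p:rec}, \eqref{e:m} and Proposition~\ref{p:haz} give, respectively,
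\begin{equation}\label{e:three}
F(y)=\mathfrak f(F(y+\vartheta)),\qquad F(0-)\le s_0\le F(0),\qquad y\mapsto\ee^y\bar F(y)\text{ is non-decreasing}.
\end{equation}
The first and third statements hold at continuity points, and extend to all points by right-continuity.

The limit $F(\infty-)$ is a fixed point of $\mathfrak f$ larger than $\pi_0$, so it equals $1$. If $F(y)=1$ for some $y$, the recursion gives $F\equiv1$, contradicting $F(0-)<1$. So $\bar F$ is positive and tends to $0$, and the recursion gives $\bar F(y)/\bar F(y+\vartheta)\to\mathfrak f'(1)=\ee^\vartheta$. In other words, the values of $\ee^y\bar F(y)$ at $y$ and at $y+\vartheta$ have a ratio tending to $1$. This function is monotone, and therefore
\begin{equation}\label{e:tail}
\lim_{y\to\infty}\bar F(y+v)/\bar F(y)=\ee^{-v},\qquad v\in\R .
\end{equation}
Iterating the recursion gives $F(y)=\EE[(1-\bar F(y+n\vartheta))^{Z_n}]$. If $c\in[0,\infty]$ is a limit point of $c_n\bar F(n\vartheta)$, then \eqref{e:tail} gives $F(y)=\EE[\exp(-cW\ee^{-y})]$, with the convention $\infty\cdot0=0$. The second statement in \eqref{e:three} and the choice of $s_0$ force $c=1$. Hence $Y_t$ converges in law, $F(y)=\EE[\exp(-W\ee^{-y})]$, and
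\begin{equation}\label{e:cn}
c_n\bar F(y+n\vartheta)\to\ee^{-y}.
\end{equation}

\emph{Step 2: the tail is not caused by the tree alone.} For $v>0$,
\[
p_t(y)^2\le\ee^{-v}p_t(y)+|p_t(y)-\ee^{-v}p_t(y-v)|.
\]
By Proposition~\ref{p:haz}, the mean of the last term converges to $\bar F(y)-\ee^{-v}\bar F(y-v)$. By \eqref{e:tail}, this is $o(\bar F(y))$ as $y\to\infty$. Since $v$ is arbitrary,
\begin{equation}\label{e:sq}
\limsup_{t\to\infty}\EE[p_t(y)^2]=o(\bar F(y)),\qquad y\to\infty .
\end{equation}

\emph{Step 3: the original tree.} Let $p_t^x$ be the function $p_t$ for $\cT_x$. Put $y_n=y+n\vartheta$ and $\Xi_{t,n}=\prod_{|x|=n}(1-p^x_t(y_n))$. By Proposition~\ref{p:rec} and the continuity of $F$, for each $n$,
\[
\PP\big(\theta_t(\log U(t)-m(t))\le y\mid\cT\big)-\Xi_{t,n}\to0\quad\text{in }L^1 .
\]
Given $Z_n$, the factors of $\Xi_{t,n}$ are i.i.d. So Step 1 and \eqref{e:sq} give
\[
\lim_{t\to\infty}\EE[\Xi_{t,n}\mid Z_n]=(1-\bar F(y_n))^{Z_n},\qquad
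\limsup_{t\to\infty}\EE[\Xi_{t,n}^2\mid Z_n]\le\big(1-(2-\delta_n)\bar F(y_n)\big)^{Z_n},
\]
with $\delta_n\to0$. By \eqref{e:cn}, as $n\to\infty$ the right-hand sides converge almost surely to $\exp(-W\ee^{-y})$ and to its square. Hence $\Xi_{t,n}\to\exp(-W\ee^{-y})$ in $L^2$, as first $t\to\infty$ and then $n\to\infty$. The limit is continuous in $y$, so we may replace $\theta_t$ by $\vartheta/\log\log t$.
\end{proof}

\appendix

\section{Analysis of $\tchi$}\label{s:chi}

We prove Proposition~\ref{p:island}. For a finite subset $\Lambda$ of a tree $T$ and $q\colon\Lambda\to\R$, let $\lambda_\Lambda(q;T)$ be the maximum of $\sum q\phi^2-\cE(\phi)$ over unit vectors $\phi$ supported in $\Lambda$.

\subsection{Pruning}

The next lemma reduces the problem to bounded degrees. It reverses the glueing operation in the appendix of \cite{HKS21}.

\begin{lemma}\label{l:prune}{\bf [Pruning]}
For $\delta\in(0,1)$ there are constants $d_*$ and $n_*$ with the following property. Let $T$ be admissible, let $\lambda_\Lambda(q;T)\ge-\tchi-1$, and suppose that
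\begin{equation}\label{e:hyp}
\sum_{x\in S}\ee^{q(x)/\varrho}\le1\quad\text{for all }S\subset\Lambda\text{ with }|S|\le n_* .
\end{equation}
Then there is an admissible subtree $T'\subset T$ in which the vertices of $\Lambda'=\Lambda\cap T'$ have degree at most $d_*$, and $\lambda_{\Lambda'}(q;T')\ge\lambda_\Lambda(q;T)$. A normalised eigenfunction $\phi\ge0$ for $\lambda_{\Lambda'}(q;T')$ satisfies $\sum\phi^\delta\le2n_*$.
\end{lemma}

\begin{proof}
Put $j=\ee^{(\tchi+1)/\varrho}$. Let $d_*$ be the smallest element of $\supp D$ above $j+1$, or $\max\supp D$ if there is none. Put $A=\tchi+1+(2d_*)^{1/\delta}$, and take an integer $n_*>\ee^{A/\varrho}$. By \eqref{e:hyp}, at most $j$ points have $q\ge-\tchi-1$, and at most $n_*$ points have $q>-A$.

Suppose $x\in\Lambda$ has degree above $d_*$. Keep $d_*$ of the branches at $x$, including an infinite one and all those that contain a point with $q\ge-\tchi-1$. Delete the others. The remaining tree is admissible. Removing the edges from $x$ to the deleted branches increases the quadratic form and splits it into a direct sum. On the deleted branches the form is less than $-\tchi-1$ on unit vectors. So the eigenvalue of the remaining part is at least the original one. Finitely many such steps produce $T'$.

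At points with $q(x)\le-A$, the eigenvalue equation gives $\phi(x)\le(2d_*)^{-1/\delta}\sum_{y\sim x}\phi(y)$. Hence $\phi(x)^\delta\le(2d_*)^{-1}\sum_{y\sim x}\phi(y)^\delta$ there. Summing over $x$ gives $\sum\phi^\delta\le n_*+\frac12\sum\phi^\delta$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:island}}

We may assume $\varepsilon<1$. Put $\delta=\varepsilon/2$.

\begin{proof}[Proof of {\rm(a)}]
We claim that $\lambda_\Lambda\ge\gamma$ implies the existence of $S\subset\Lambda$ with
\begin{equation}\label{e:cert}
|S|\le\cI^\delta,\qquad\sum_{x\in S}\eta(x)\ge\cI-\cI^\delta .
\end{equation}
Put $q=\varrho\log(\eta/\cI)$, so that $\lambda_\Lambda(q;T)\ge-\tchi$. If \eqref{e:hyp} fails, the claim is clear. Otherwise $\eta\le\cI$ on $\Lambda$, and Lemma~\ref{l:prune} provides $\phi$ with $\sum q\phi^2-\cE(\phi)\ge-\tchi$ on $T'$. By \eqref{e:chi},
\[
0\le\sum_x\phi(x)^2\log\frac{\eta(x)}{\cI\phi(x)^2}.
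\]
Let $S=\{\phi^2>1/\cI\}$. Then $|S|\le2n_*\cI^{\delta/2}$. Using $\log v\le v-1$ on $S$ and $\eta\le\cI$ off $S$, we get
\[
1-\frac1\cI\sum_{x\in S}\eta(x)\le\sum_{x\notin S}\phi(x)^2\big(1-\log\phi(x)^2\big)\le2n_*\,\cI^{-1+\delta/2}(1+\log\cI).
\]
This proves \eqref{e:cert}. There are at most $(|\Lambda|+1)^{\cI^\delta}$ candidates for $S$. Since $\EE[\ee^{(1-1/\cI)\eta(x)}]\le2\cI$, each satisfies \eqref{e:cert} with probability at most $(2\cI)^{\cI^\delta}\exp(-\cI+\cI^\delta+1)$. A union bound completes the proof.
\end{proof}

\begin{proof}[Proof of {\rm(b)}]
In \eqref{e:chi} we may restrict to $\phi\ge0$ with finite support: replace $\phi$ by $(|\phi|-v)_+$, normalise, and let $v\downarrow0$. Choose such a $\phi_0$, on an admissible tree, with value at most $\tchi+1/\cI$. Apply Lemma~\ref{l:prune} to $\Lambda=\supp\phi_0$ and $q=\varrho\log\phi_0^2\le0$. This gives $T'$ and $\phi$ with $\cE(\phi)-\sum q\phi^2\le\tchi+1/\cI$.

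The same inequality holds for $\psi=(\phi-1/\cI)_+$. Moreover, $|\supp\psi|\le2n_*\cI^\delta$ and $\|\psi\|_2^2\ge1-4n_*/\cI$. So some connected component $\cC$ of $\supp\psi$ has $\lambda_\cC(q;T')\ge-\tchi-C/\cI$. For a suitable constant $C'$, the potential $q'=\varrho\log(1+(\cI+C')\phi_0^2)$ satisfies
\[
\lambda_\cC(q';T')\ge\gamma,\qquad0\le q'\le\gamma+C,\qquad\sum_{x\in\cC}\ee^{q'(x)/\varrho}\le\cI+C\cI^\delta .
\]
Let $\varphi>0$ be its principal eigenfunction on $\cC$. The eigenvalue equation gives $\varphi(y)\le2\gamma\varphi(x)$ for neighbours $x,y\in\cC$. Hence, from any starting point, the total mass in $\cC$ with potential $q'$ at time $s$ is at least
\[
\ee^{\gamma s}\min\varphi/\max\varphi\ge\ee^{\gamma s}(2\gamma)^{-|\cC|}\ge\ee^{\gamma s-\cI^\varepsilon}.
\]

Since $T'$ is infinite, some vertex of $\cC$ has a neighbour outside $\cC$. Root $\cC$ at that vertex. With probability at least $c^{|\cC|}$, the planted tree contains a copy of $\cC$ rooted at $\cO$, with the same degrees as in $T'$. Given this, $\xi\ge q'$ on the copy with probability at least $\exp(-\cI-C\cI^\delta)$. This proves (b).
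\end{proof}

\end{document}
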